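\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\F{{\mathbb{F}}}
\def\C{{\mathbb{C}}}
\def\fS{{\mathfrak{S}}}
\def\fM{{\mathfrak{M}}}
\def\cA{{\mathcal{A}}}
\def\cK{{\mathcal{K}}}
\def\cL{{\mathcal{L}}}
\def\cN{{\mathcal{N}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[On a higher-dimensional Deuring lifting theorem]{On a Deuring lifting theorem for principally polarized abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a principally polarized abelian variety over an algebraically closed field $k$ of characteristic $p$ lifts to $W(k)[\sqrt{-p}]$ together with any endomorphism that generates a quadratic algebra stable under the Rosati involution; for $p=2$ the endomorphism is assumed symmetric. There is no condition on the conductor or on the Newton polygon. In particular every abelian subvariety lifts with its type, and we deduce that the locus of non-simple principally polarized abelian varieties of a fixed type is irreducible in every characteristic. We also find all dimensions in which every homomorphism of abelian varieties lifts to characteristic zero. For isogenies this happens exactly in dimension at most three.
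\end{abstract}

\maketitle

\section{Introduction}

Since the 1940s, one of the main ways to study an abelian variety in characteristic $p$ has been to realize it, with as much of its structure as possible, as the reduction of an abelian variety in characteristic zero. Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $W$ is its ring of Witt vectors. An abelian variety over $k$ with some extra structure \emph{lifts} if it is the closed fiber of an abelian scheme with the same kind of structure over a local domain of characteristic zero. The two classical results are the following.

\begin{theorem}[Deuring \cite{Deu}]
An elliptic curve over $k$ lifts together with any one of its endomorphisms.
\end{theorem}

\begin{theorem}[Mumford \cite{Mum}, Norman--Oort \cite{NO}]
An abelian variety over $k$ lifts together with any one of its polarizations.
\end{theorem}

Norman \cite{Nor} constructed lifts of polarized abelian varieties with controlled ramification, and de Jong \cite{dJ} proved that the moduli space of abelian varieties with a polarization of fixed type is irreducible in characteristic $p$.

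The problem of lifting an endomorphism in higher dimension is discussed at length by Oort in \cite{Oo87}. The literal extension of Deuring's theorem is false, even for complex multiplication \cite{Oo92}. The known positive results are mainly of three kinds. Some restrict the Newton polygon, as the Serre--Tate canonical lift does (see also \cite{OS}). Others allow the variety to be changed by an isogeny (see \cite{Zink} and \cite{CCO}). The rest concern orders that are maximal at $p$, where one can use local models (see \cite{DP}, \cite{Gor} and \cite{Yu}).

Maximality already fails for the simplest endomorphisms. Let $(A,\cL)$ be a principally polarized abelian variety (ppav) of dimension $n$. An abelian subvariety $X\leq A$ of exponent $d$ is described by its norm endomorphism $N_X$, or equivalently by a class in $\NS(A)$ with prescribed intersection numbers (see \cite{Kani} and \cite{Auf}). The ring $\Z[N_X]$ is the order of conductor $d$ in $\Q\times\Q$. For $n=2$ such a class imposes one equation, and the flatness of special divisors is available \cite{HM}. For general $n$ and $p\mid d$ it was not known, as far as we are aware, whether $(A,\cL,X)$ lifts.

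Every endomorphism of an elliptic curve that is not an integer generates a quadratic algebra that is stable under the Rosati involution $\dagger$. Our main result says that this property is enough in every dimension.

\begin{theorem}\label{main}
Let $(A,\cL)$ be a ppav over $k$, and let $f\in\End(A)$ be such that $\Q[f]$ has dimension $2$ and is stable under $\dagger$. If $p=2$, assume that $f^\dagger=f$. Then $(A,\cL,f)$ lifts to $W[\sqrt{-p}]$.
\end{theorem}

This covers arbitrary orders in $\Q\times\Q$ and in real quadratic fields, and for odd $p$ in imaginary quadratic fields. The statement becomes false if one asks for a lift to $W$, allows arbitrary polarizations, or allows $\Q[f]$ to have dimension $3$ (Examples~\ref{ramified} and~\ref{sharp}).

For $1\leq u\leq n/2$ and $D=(d_1,\ldots,d_u)$ with $d_i\mid d_{i+1}$, let $\cA^D_{u,n-u}\subseteq\cA_n$ be the set of ppavs that contain an abelian subvariety of dimension $u$ and type $D$. Over $\C$ it is irreducible by a result of Debarre \cite{Deb}. We extend this to all characteristics, including those that divide $d_u$.

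\begin{theorem}\label{nonsimple}
\begin{enumerate}
\item If $X$ is an abelian subvariety of type $D$ of a ppav $(A,\cL)$ over $k$, then $(A,\cL,X)$ lifts to $W[\sqrt{-p}]$, with $X$ lifting to an abelian subscheme whose generic fiber has type $D$.
\item Over $k$, the set $\cA^D_{u,n-u}$ is constructible and irreducible of codimension $u(n-u)$ in $\cA_n$, and its ordinary points are dense in it.
\end{enumerate}
\end{theorem}

The dimension estimate used for part (2) also settles the lifting problem for homomorphisms between two abelian varieties.

\begin{theorem}\label{hom}
Let $a,r,b\geq0$, and consider homomorphisms of abelian varieties over $k$ whose kernel, image and cokernel have dimensions $a$, $r$ and $b$. If
$$r\leq1,\qquad\mbox{or}\quad r=2\mbox{ and }a+b\leq1,\qquad\mbox{or}\quad r=3\mbox{ and }a=b=0,$$
then all of them lift to a finite extension of $W$. In every other case, if the transcendence degree of $k$ over $\F_p$ is large enough, one of them does not lift.
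\end{theorem}

The proof of Theorem~\ref{main} occupies Section 2. We use $f$ to split the Dieudonn\'e module $M$ of $A$, together with its sublattice $FM$, into small orthogonal blocks. Some blocks cannot be lifted on their own: they raise or lower the conductor as we pass from $M$ to $FM$. Since Frobenius identifies $M$ with $FM$, the two kinds occur equally often, and they can be lifted in pairs. Section 3 treats the moduli spaces, and Section 4 treats homomorphisms and the counterexamples.

\section{Quadratic endomorphisms and lattices}

Put
$$\fS:=W[[z]],\qquad E:=z^2+p,\qquad R:=\fS/E\fS=W[\sqrt{-p}],$$
and extend the Frobenius $\sigma$ of $W$ to $\fS$ by $\sigma(z)=z^p$. A \emph{Breuil--Kisin module} is a finite free $\fS$-module $\fM$ with a $\sigma$-semilinear map $\varphi:\fM\to\fM$ such that the $\fS$-span of $\varphi(\fM)$ contains $E\fM$. We use the following classification, due to Kisin \cite{Kis} for odd $p$; for $p=2$ see \cite{Kim} and \cite{Lau}.

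\begin{theorem}\label{BK}
There is an anti-equivalence $G\mapsto\fM(G)$ from $p$-divisible groups over $R$ to Breuil--Kisin modules with the following properties.
\begin{enumerate}
\item $\sigma^*(\fM(G)/z\fM(G))$ is naturally the contravariant Dieudonn\'e module of $G_k$.
\item The functor and the identification in (1) respect duality. Thus isomorphisms $G\simeq G^\vee$ correspond to perfect bilinear forms $\omega$ on $\fM(G)$ with $\omega(\varphi x,\varphi y)=E\sigma(\omega(x,y))$.
\item There is a discrete valuation ring $\mathcal{O}\supseteq\fS$ with uniformizer $p$, and a natural isomorphism $\fM(G)\otimes_\fS\mathcal{O}\simeq\Hom_{\Z_p}(T_pG,\mathcal{O})$.
\end{enumerate}
\end{theorem}

Our task is therefore to deform Frobenius, a similitude with multiplier $p$, to a similitude with multiplier $E$ that still commutes with $f$. This is a question of linear algebra, which we now set up.

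Let $\cK$ be a two-dimensional \'etale $W[1/p]$-algebra with a $W[1/p]$-linear involution $\dagger$, assumed trivial if $p=2$. Put $\epsilon=1$ if $\dagger$ is trivial and $\epsilon=-1$ otherwise. Write the maximal order of $\cK$ as $O_0=W[\theta]$ with $\theta^\dagger=\epsilon\theta$. If $\epsilon=-1$, then $p$ is odd and every unit of $W$ is a square, so we can and do take $\theta^2=1$ or $\theta^2=-p$. Let $O_a:=W[p^a\theta]$.

By a \emph{pair} we mean a tuple $P=(V,\omega,\Lambda,\Lambda')$, where
\begin{itemize}
\item $V$ is a finite $\cK$-module, and $\omega$ is a non-degenerate alternating $W[1/p]$-bilinear form on $V$ with $\omega(cx,y)=\omega(x,c^\dagger y)$ for $c\in\cK$;
\item $p\Lambda\subseteq\Lambda'\subseteq\Lambda$ are $W$-lattices in $V$, with $\Lambda$ self-dual for $\omega$ and $\Lambda'$ self-dual for $p^{-1}\omega$.
\end{itemize}
The last condition says that $L:=\Lambda'/p\Lambda$ is Lagrangian in $\Lambda/p\Lambda$. The lattices need not be stable under $O_0$. The \emph{opposite} of $P$ is the pair $P^*:=(V,p^{-1}\omega,\Lambda',p\Lambda)$, and multiplication by $p$ is an isomorphism $P\simeq P^{**}$.

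We call $P$ \emph{good} if there is $g\in\End_\fS(\Lambda\otimes_W\fS)$, commuting with $\cK$ after inverting $p$, such that
$$\omega(gx,gy)=E\omega(x,y)\qquad\mbox{and}\qquad g(0)\Lambda=\Lambda'.$$
Here $g(0)$ is the reduction of $g$ modulo $z$. Orthogonal sums of good pairs are good. We will use two sufficient conditions.
\begin{enumerate}
\item[(G1)] $\Lambda=\Lambda_1\oplus\Lambda_2$ and $\Lambda'=\Lambda_1\oplus p\Lambda_2$, where each $\Lambda_i[1/p]$ is isotropic and $\cK$-stable. Take $g=1\oplus E$.
\item[(G2)] There is a $\cK$-linear map $J$ with $J^2=-p$, $\omega(Jx,y)=-\omega(x,Jy)$ and $J\Lambda=\Lambda'$. Take $g=z+J$.
\end{enumerate}

\begin{lemma}\label{double}
For every pair $P$, the pair $P\oplus P^*$ is good.
\end{lemma}
\begin{proof}
Its form is $\omega\oplus p^{-1}\omega$, and its lattices are $\Lambda\oplus\Lambda'$ and $\Lambda'\oplus p\Lambda$. The map $J(x,y)=(y,-px)$ satisfies (G2).
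\end{proof}

For $a\geq0$ and $N=p^a\theta$, we write $P_a$ for a pair whose lattices have $W$-bases as follows:
$$\begin{array}{llll}
\epsilon=1:&\Lambda=\langle x,y,Nx,Ny\rangle,&\Lambda'=\langle x,y,pNx,pNy\rangle,\\
&\omega(x,y)=0,&\omega(Nx,y)=1;\\[4pt]
\epsilon=-1:&\Lambda=\langle x,Nx\rangle,&\Lambda'=\langle x,pNx\rangle,\\
&\omega(Nx,x)=1.
\end{array}$$
The other values of $\omega$ are forced by adjointness, so $P_a$ is unique up to isomorphism. Put $h=2$ if $\epsilon=1$ and $h=1$ if $\epsilon=-1$. In $P_a$, the lattice $\Lambda$ is free of rank $h$ over $O_a$, and $\Lambda'$ is free of rank $h$ over $O_{a+1}$. Hence
\begin{equation}\label{conductor}
O_0\Lambda/\Lambda\simeq(W/p^a)^h,\qquad O_0\Lambda'/\Lambda'\simeq(W/p^{a+1})^h.
\end{equation}

\begin{lemma}\label{blocks}
Every pair is an orthogonal sum of good pairs, pairs $P_a$ and pairs $P_a^*$, for various $a\geq0$.
\end{lemma}
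\begin{proof}
By induction, it is enough to split one such summand off a non-zero pair. A bar denotes reduction modulo $p\Lambda$.

Let $a\geq0$ be minimal such that $N:=p^a\theta$ preserves $\Lambda$, and put
$$\beta(x,y):=\omega(Nx,y).$$
This form is alternating if $\epsilon=1$ and symmetric if $\epsilon=-1$.

Suppose that $B\subseteq\Lambda$ is an $N$-stable sublattice on which $\omega$ is perfect, and that $L\cap\bar B$ is Lagrangian in $\bar B$. Then $\Lambda=B\oplus B^\perp$, and
$$L\subseteq(L\cap\bar B)^\perp=(L\cap\bar B)\oplus\bar B^\perp.$$
So $L$ splits too, and $(B,\Lambda'\cap B)$ defines an orthogonal summand of our pair. We distinguish four cases.

\smallskip
\noindent\emph{Case 1: $N\Lambda'\not\subseteq\Lambda'$.} Since $L=L^\perp$, the reduction of $\beta$ is non-zero on $L$. If $\epsilon=-1$, choose $x\in\Lambda'$ with $\beta(x,x)=1$, and put $B=\langle x,Nx\rangle$.

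If $\epsilon=1$, choose $x,y\in\Lambda'$ with $\beta(x,y)=1$. As $\omega(x,y)\in pW$, we may replace $y$ by a unit multiple of $y-\omega(x,y)Ny\in\Lambda'$, and so assume also that $\omega(x,y)=0$. Put $B=\langle x,y,Nx,Ny\rangle$; the Gram matrix of these four vectors has Pfaffian $\pm1$.

In both situations $L\cap\bar B$ contains the Lagrangian spanned by $\bar x$, respectively by $\bar x,\bar y$. We have split off $P_a$.

\smallskip
In the other cases we assume that $N\Lambda'\subseteq\Lambda'$.

\smallskip
\noindent\emph{Case 2: $a=0$, and either $\epsilon=1$, or $\epsilon=-1$ and $\theta^2=1$.} Both lattices are $O_0$-modules, and we show that the whole pair is good.

Let $\epsilon=1$, and choose a generator $\tau$ of the $O_0$-module $\Hom_W(O_0,W)$. Then $\omega=\tau\circ\psi$ for an alternating $O_0$-bilinear form $\psi$ that is perfect on $\Lambda$, and $p^{-1}\psi$ is perfect on $\Lambda'$. The ring $O_0$ is a product of discrete valuation rings. By the symplectic elementary divisor theorem over each factor, $\Lambda$ is an orthogonal sum of planes with bases $x,y$ such that $\Lambda'$ is the sum of the planes with bases $cx,(p/c)y$, where $c\mid p$. On each plane put $Jy=cx$ and $Jx=-(p/c)y$. This map has trace zero, so it is skew for $\psi$, and (G2) holds.

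If $\epsilon=-1$ and $\theta^2=1$, the two eigenlattices of $\theta$ in $\Lambda$ are isotropic and dual to each other, and $L$ is the sum of a subspace of one reduction and its annihilator in the other. Choosing adapted dual bases, we obtain (G1).

\smallskip
In the two remaining cases we assume that $a\geq1$, or that $a=0$, $\epsilon=-1$ and $\theta^2=-p$. Then $N^2\in pW[N]$, and so
\begin{equation}\label{nilp}
\omega(N\Lambda,N\Lambda)\subseteq pW.
\end{equation}

\noindent\emph{Case 3: $N\Lambda'\not\subseteq p\Lambda$.} Choose $x\in\Lambda'$ and $y\in\Lambda$ with $\beta(x,y)=1$. We may assume that $\beta(x,x)=\beta(y,y)=0$. This is automatic if $\epsilon=1$. If $\epsilon=-1$, then $\beta(x,x)\in pW$ because $x,Nx\in\Lambda'$. By Hensel's lemma we can make $x$ isotropic for $\beta$ by adding an element of $pWy$; then we correct $y$ by a multiple of $x$ and rescale it.

Now $B_1=\langle x,Nx\rangle$ and $B_2=\langle y,Ny\rangle$ are $N$-stable and isotropic for $\omega$. By \eqref{nilp}, the matrix of $\omega$ on $B_1\times B_2$ is congruent to $\left(\begin{smallmatrix}*&\epsilon\\1&0\end{smallmatrix}\right)$ modulo $p$. Thus $\omega$ is perfect on $B=B_1\oplus B_2$. Since $B_1\subseteq\Lambda'$, the lattice $B$ splits off and $\Lambda'\cap B=B_1\oplus pB_2$. This summand is good by (G1).

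\smallskip
\noindent\emph{Case 4: $N\Lambda'\subseteq p\Lambda$.} By adjointness $N\bar\Lambda\subseteq L^\perp=L$, that is, $N\Lambda\subseteq\Lambda'$. If $a=0$, the two inclusions give $\Lambda'=\theta\Lambda$, and (G2) holds with $J=\theta$.

Let $a\geq1$. By the minimality of $a$, the form $\beta$ is non-zero modulo $p$. If $\epsilon=1$, choose $x,y\in\Lambda$ with $\beta(x,y)=1$. Replacing $y$ by a unit multiple of $y-\omega(x,y)Ny$, which is allowed by \eqref{nilp}, we also get $\omega(x,y)=0$. Then $\omega$ is perfect on $B=\langle x,y,Nx,Ny\rangle$, and $B$ splits off with
$$\Lambda'\cap B=\langle px,py,Nx,Ny\rangle.$$
The vectors $px,py$ and the operator $p^{-1}N$ show that the opposite of this summand is $P_{a-1}$. So the summand is $P_{a-1}^*$. If $\epsilon=-1$, the same argument applies to $B=\langle x,Nx\rangle$, where $x\in\Lambda$ satisfies $\beta(x,x)=1$.
\end{proof}

\begin{proposition}\label{criterion}
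A pair is good if and only if the $W$-modules $O_0\Lambda/\Lambda$ and $O_0\Lambda'/\Lambda'$ are isomorphic.
\end{proposition}
\begin{proof}
If the pair is good, then $g(0)$ induces such an isomorphism. Conversely, decompose the pair as in Lemma~\ref{blocks}, with $m_a$ summands $P_a$ and $m_a^*$ summands $P_a^*$. Let $\rho_j(\Lambda)$ be the number of cyclic factors of $O_0\Lambda/\Lambda$ of length greater than $j$. The good summands contribute equally to $\rho_j(\Lambda)$ and $\rho_j(\Lambda')$, so \eqref{conductor} gives
$$0=\rho_j(\Lambda')-\rho_j(\Lambda)=h(m_j-m_j^*)$$
for all $j\geq0$. The other summands can therefore be grouped as $P_j\oplus P_j^*$, and these are good by Lemma~\ref{double}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $c\in\Q[f]$ is nilpotent, then $cc^\dagger$ is nilpotent and has trace zero, so $c=0$ by the positivity of $\dagger$. Hence $\cK:=\Q[f]\otimes_\Q W[1/p]$ is \'etale.

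Let $(M,F)$ be the Dieudonn\'e module such that $\sigma^*M$ is the contravariant Dieudonn\'e module of $A$. It carries an action of $f$, and the polarization gives a perfect alternating form $\omega$ with $\omega(Fx,Fy)=p\sigma(\omega(x,y))$. Thus $(M[1/p],\omega,M,FM)$ is a pair.

The map $F$ is semilinear for the automorphism $1\otimes\sigma$ of $\cK$, which preserves $O_0$. It therefore induces a $\sigma$-semilinear bijection
$$O_0M/M\to O_0FM/FM.$$
These two modules then have the same elementary divisors, and our pair is good by Proposition~\ref{criterion}.

Let $g$ be as in the definition of a good pair. Then $\iota:=g(0)^{-1}F$ is a $\sigma$-semilinear bijection of $M$ that commutes with $f$ and satisfies $\omega(\iota x,\iota y)=\sigma(\omega(x,y))$. Define
$$\fM:=M\otimes_W\fS,\qquad\varphi:=g\circ(\iota\otimes\sigma).$$
The adjoint of $g$ is $Eg^{-1}$, so $g\fM\supseteq E\fM$ and $\fM$ is a Breuil--Kisin module. It reduces to $(M,F)$ modulo $z$. Moreover $\varphi$ commutes with $f$, and $\omega(\varphi x,\varphi y)=E\sigma(\omega(x,y))$.

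By Theorem~\ref{BK}, the group $A[p^\infty]$ lifts to $R$ together with $f$ and with the isomorphism $\lambda=\phi_\cL$ to its dual. By the Serre--Tate theorem (see \cite{Mes}), $(A,\lambda,f)$ lifts to a formal abelian scheme over $R$. The lift $\tilde\lambda$ of $\lambda$ is symmetric by rigidity, and the pullback of the Poincar\'e bundle by $(1,\tilde\lambda)$ is ample on the closed fiber. Grothendieck's existence theorem now algebraizes the lift, and $\tilde\lambda$ is a principal polarization.
\end{proof}

We identify $\NS(A)$ with the group of symmetric endomorphisms, and say that a class lifts if the corresponding endomorphism does. In the symmetric case, the hypothesis of Theorem~\ref{main} can be read off from intersection numbers, by the argument used in \cite{Auf} to recognize norm endomorphisms.

\begin{corollary}\label{numerical}
Let $\alpha\in\NS(A)$. If the polynomial $((t\cL-\alpha)^n)\in\Z[t]$ has at most two distinct complex roots, then $(A,\cL,\alpha)$ lifts to $W[\sqrt{-p}]$.
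\end{corollary}
\begin{proof}
Let $f$ be the symmetric endomorphism of $\alpha$. By Riemann--Roch, its characteristic polynomial is the square of $((t\cL-\alpha)^n)/n!$. As above, $\Q[f]$ is reduced, so it has dimension at most $2$. If the dimension is $2$, we apply Theorem~\ref{main}. Otherwise $f\in\Z$, and any lift of $(A,\cL)$ works.
\end{proof}

We next recall the type of an abelian subvariety $X\leq A$ of dimension $u$ in arbitrary characteristic (compare \cite{dJ}). Let $K(X)$ be the finite group scheme $\ker\phi_{\cL|_X}$. The \emph{type} of $X$ is the list $(d_1,\ldots,d_u)$, with $d_i\mid d_{i+1}$, such that
\begin{equation}\label{type}
\mbox{order of }K(X)[m]=\prod_{i=1}^u\gcd(m,d_i)^2\qquad\mbox{for all }m\geq1.
\end{equation}
It records the elementary divisors of the alternating forms on the Tate and Dieudonn\'e modules of $X$. The exponent of $X$ is $d=d_u$, and $N_X=d\theta$, where $\theta\in\End_\Q(A)$ is the symmetric idempotent with image $X$.

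Let $\Lambda$ be a Tate module or the Dieudonn\'e module of $A$. Since $\Lambda$ is self-dual, $\theta\Lambda$ is the dual lattice of $\Lambda\cap\theta\Lambda$. So the type is given, one prime at a time, by the elementary divisors of
\begin{equation}\label{disc}
\theta\Lambda/(\Lambda\cap\theta\Lambda)\simeq(\Lambda+\theta\Lambda)/\Lambda.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{nonsimple} (1)]
We may assume that $0\neq X\neq A$. Let $(\tilde A,\tilde\lambda,\tilde f)$ be the lift constructed above for $f=N_X$, and let $X_\eta$ be the image of $\tilde f$ on the generic fiber.

For $\ell\neq p$, the two fibers have the same $\ell$-adic Tate module. Let $T$ be the $p$-adic Tate module of the generic fiber. By Theorem~\ref{BK} (3) and self-duality, $T\otimes\mathcal{O}\simeq M\otimes\mathcal{O}$ compatibly with $f$. So the modules \eqref{disc} for $T$ and $M$ have the same elementary divisors, and $X_\eta$ has type $D$.

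The variety $X_\eta$ has good reduction; let $\tilde X$ be the abelian scheme that extends it. Then $\tilde f$ factors as $j\circ q$, with $q:\tilde A\to\tilde X$, $j:\tilde X\to\tilde A$ and $q\circ j=d$. Hence $j$ induces an isogeny $\tilde X_k\to X$, say of degree $\delta$. The polarization $j^*\tilde\lambda$ has degree $(d_1\cdots d_u)^2$ on the generic fiber and $\delta^2(d_1\cdots d_u)^2$ on the closed fiber. Thus $\delta=1$, and the finite morphism $j$ is a closed immersion by Nakayama's lemma.
\end{proof}

\begin{example}\label{ramified}
As for inseparable polarizations (see \cite{Nor}), ramification cannot be avoided. Take $\cK=W[1/p]\times W[1/p]$, $\epsilon=1$ and $\theta=(1,0)$. Let $M$ be the larger lattice of $P_0\oplus P_0^*$, and let $J$ be as in Lemma~\ref{double}. All these data are defined over $\Z_p$ in the given bases, so we can put $F=J\sigma$. Then $F^2=-p\sigma^2$, and both eigenspaces of $\theta$ are supersingular polarized isocrystals of rank $4$. Therefore $M$ is the Dieudonn\'e module of a ppav $A$ quasi-isogenous to $C^2\times C^2$, where $C$ is a supersingular elliptic curve, and $\theta$ defines an abelian surface $X\leq A$ of type $(1,p)$.

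Suppose that $(A,\cL,X)$ lifts to $W$. The Hodge filtration $H\subseteq M$ of the lift is isotropic, $H[1/p]$ is $\theta$-stable, and $H+pM=pF^{-1}M=JM$. If $x,y$ are the basis vectors of $P_0$, then $x+pv$ and $y+pw$ lie in $H$ for some $v,w\in M$. Since $\theta x,\theta y\in M$ and $p\theta M\subseteq M$, we get the contradiction
$$0=\omega(\theta(x+pv),y+pw)\equiv\omega(\theta x,y)=1\pmod p.$$
\end{example}

We do not know whether Theorem~\ref{main} holds for $p=2$ and $f^\dagger\neq f$. The normalizations of the symmetric form $\beta$ in Lemma~\ref{blocks} are not available there.

\section{Moduli theory}

We first bound the number of parameters on which a non-simple abelian variety with a given Newton polygon can depend. In this section and the next, fields of definition are algebraically closed subfields of an algebraically closed field $\Omega\supseteq k$. We use Chow's rigidity theorem freely: homomorphisms, polarizations and abelian subvarieties are defined over any such field over which the varieties themselves are defined.

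Let $B$ be an abelian variety of dimension $n$ over $\Omega$. Write its $2n$ Newton slopes as $(1\pm\nu_i)/2$ with $0\leq\nu_i\leq1$, and let $s$ be the number of simple factors of its isocrystal. We need three known dimension formulas.
\begin{enumerate}
\item[(D1)] A central leaf in $\cA_n$ with these slopes, that is, a locus on which the polarized $p$-divisible group is geometrically constant, has dimension
$$\sum_{i\leq j}\max(\nu_i,\nu_j).$$
\item[(D2)] If $B$ is principally polarized, the reduced Rapoport--Zink space of principally polarized $p$-divisible groups with a quasi-isogeny to $B[p^\infty]$ respecting the polarizations has dimension
$$\frac12\sum_{i\leq j}\bigl(1-\max(\nu_i,\nu_j)\bigr)-\frac12\bigl(n-\lfloor s/2\rfloor\bigr).$$
\item[(D3)] The corresponding space without polarizations has dimension
$$\frac12\sum_{i,j}\bigl(1-\max(\nu_i,\nu_j)\bigr)-\frac12(2n-s).$$
\end{enumerate}
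These are due to Oort \cite{Oo04}, \cite{Oo09} and Viehmann \cite{Vi1}, \cite{Vi2}. In the notation of \cite{Ham}, (D1) is $\langle2\rho,\nu\rangle$, while (D2) and (D3) are $\langle\rho,\mu-\nu\rangle-\frac12\mathrm{def}$ for $\mathrm{GSp}_{2n}$ and $\mathrm{GL}_{2n}$. See also \cite[Theorem 3.1]{Zhu}, which has no restriction on $p$. For supersingular $B$, the dimensions in (D2) and (D3) are $\lfloor n^2/4\rfloor$ and $\binom n2$.

For $0<x<1$ put
$$m_B(x):=\#\{i:\nu_i<x\}.$$
This function is invariant under isogeny and additive on products. It is at most $\dim B$, and it vanishes identically if and only if $B$ is ordinary. All integrals below are over $(0,1)$.

\begin{lemma}\label{parameters}
Let $B$ be an abelian variety of dimension $n$ over $\Omega$, and put $m=m_B$.
\begin{enumerate}
\item Given a polarization on $B$, there is a quasi-isogeny respecting the polarizations from $B$ to a ppav that is defined over a field of transcendence degree at most $\binom{n+1}2-\int\binom{m+1}2$ over $k$.
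\item If $B$ is a ppav defined over $k_1$, then every ppav that is quasi-isogenous to $B$ respecting the polarizations is defined over a field of transcendence degree at most $\int m^2/4$ over $k_1$.
\item If $B$ is defined over $k_1$, then every abelian variety isogenous to $B$ is defined over a field of transcendence degree at most $\int\binom m2$ over $k_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $1-\max(\nu_i,\nu_j)$ is the measure of the set of $x$ that exceed both $\nu_i$ and $\nu_j$. Hence
$$\sum_{i\leq j}\bigl(1-\max(\nu_i,\nu_j)\bigr)=\int\binom{m+1}2,\qquad\sum_{i,j}\bigl(1-\max(\nu_i,\nu_j)\bigr)=\int m^2.$$
Likewise $\int m$ is the sum of $\min(\gamma,1-\gamma)$ over the $2n$ slopes $\gamma$. A simple isocrystal of rank $l$ and slope $c/l$ contributes $\min(c,l-c)\leq l-1$ to this sum. Therefore $\int m\leq2n-s$. It follows that the dimensions in (D1), (D2) and (D3) are bounded by the three numbers in the statement.

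For (1), we may assume that the polarization is principal. Over an algebraically closed field, a polarized isocrystal is determined by its slopes. So $B[p^\infty]$ is quasi-isogenous, respecting the polarizations, to a principally polarized $p$-divisible group that comes from $k$. The corresponding ppav is an $\Omega$-point of a central leaf, and we apply (D1).

For (2) and (3), the prime-to-$p$ part of the quasi-isogeny does not change the field of definition. The $p$-part is an $\Omega$-point of a Rapoport--Zink space over $k_1$, and we apply (D2) or (D3).
\end{proof}

Fix $u$ and $D$, and put
$$e:=\binom{u+1}2+\binom{n-u+1}2=\dim\cA_n-u(n-u).$$

\begin{proposition}\label{nonordinary}
A non-ordinary ppav of dimension $n$ over $\Omega$ that has an abelian subvariety of dimension $u$ is defined over a field of transcendence degree less than $e$ over $k$.
\end{proposition}
\begin{proof}
Let $X\leq A$ be the subvariety and let $Y$ be its complement. The isogeny $X\times Y\to A$ pulls the polarization back to a product polarization. Apply Lemma~\ref{parameters} (1) to $X$ and $Y$, and then Lemma~\ref{parameters} (2) to the product of the resulting ppavs. We find that $A$ is defined over a field of transcendence degree at most
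\begin{multline*}
e+\int\left(\frac{(m_X+m_Y)^2}4-\binom{m_X+1}2-\binom{m_Y+1}2\right)\\
=e-\int\left(\frac{(m_X-m_Y)^2}4+\frac{m_A}2\right).
\end{multline*}
This is less than $e$, since $\int m_A>0$.
\end{proof}

To treat the ordinary points we need a standard form of Witt's theorem. We include the proof because we also need a graded version.

\begin{lemma}\label{witt}
Let $T$ be a finite free $\Z_\ell$-module with a perfect alternating form. Let $w_1,\ldots,w_r$ and $w_1',\ldots,w_r'$ be two families in $T$, each linearly independent modulo $\ell$, with the same Gram matrix $G$. Then some isometry of $T$ takes each $w_i$ to $w_i'$. If $T=T^+\oplus T^-$ is graded by two Lagrangians, and $w_i,w_i'$ are homogeneous of the same degree, then the isometry can be chosen graded.
\end{lemma}
\begin{proof}
If $r$ is the rank of $T$, this is clear. Otherwise it suffices to extend both families by one vector, preserving the hypotheses.

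If $G$ is invertible modulo $\ell$, add to each family a primitive vector of its orthogonal complement, taken in $T^+$ in the graded case. If not, some standard basis vector $c_j\in\Z_\ell^r$ lies outside the image of $G$ modulo $\ell$. The map $T\to\Z_\ell^r$ given by pairing with the $w_i$ is surjective. Take $w_{r+1}$ to be a preimage of $c_j$, of degree opposite to $w_j$ in the graded case. It is independent of $w_1,\ldots,w_r$ modulo $\ell$ by the choice of $c_j$. Choose $w_{r+1}'$ in the same way.
\end{proof}

\begin{lemma}\label{ordinary}
The ordinary points of $\cA^D_{u,n-u}$ form a non-empty irreducible set.
\end{lemma}
\begin{proof}
Fix a compatible system of roots of unity in $k$. For an ordinary abelian variety $B$ over $k$ put
$$T(B):=\prod_{\ell\neq p}T_\ell B\times\Hom(\Q_p/\Z_p,B[p^\infty])\times\Hom(\mu_{p^\infty},B[p^\infty]).$$
This is a free $\widehat\Z$-module of rank $2\dim B$, graded at $p$ by the last two factors. Abelian varieties with a quasi-isogeny to $B$ correspond to graded lattices in $T(B)\otimes\Q$. A polarization gives an alternating form for which the two graded pieces are isotropic, and it is principal exactly when the form is perfect.

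If $A$ is an ordinary ppav and $X\leq A$ has type $D$, then $T(X)$ is a graded direct summand of $T(A)$ with a homogeneous symplectic basis of type $D$. By Lemma~\ref{witt}, $(T(A),T(X))$ is isomorphic to the following fixed model $(T,S)$. The module $T$ has a symplectic basis $v_1,\ldots,v_n,w_1,\ldots,w_n$, where the $v_i$ and the $w_i$ span the two graded pieces, and $S$ is spanned by the $v_i$ and $d_iw_i+w_{u+i}$ for $i\leq u$.

Choose graded self-dual lattices $T_1\subseteq S\otimes\Q$ and $T_2\subseteq S^\perp\otimes\Q$. Choose also an integer $q$, whose prime-to-$p$ part is at least $3$, such that
$$qT\subseteq T_1\oplus T_2\subseteq q^{-1}T.$$
The ordinary points of $\cA^D_{u,n-u}$ are then exactly those obtained as follows. Take ordinary ppavs $B_1,B_2$ of dimensions $u$ and $n-u$ with graded isometries $T(B_i)\simeq T_i$, and form the ppav quasi-isogenous to $B_1\times B_2$ whose lattice is $T$. This ppav is the quotient of $B_1\times B_2$ by the subgroup scheme $H$ of the $q^2$-torsion that corresponds to $q^{-1}T/(T_1\oplus T_2)$. It depends only on the two isometries modulo $q^2$.

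An isometry modulo $q^2$ consists of a symplectic level structure prime to $p$ and a trivialization of the \'etale quotient of the $p$-primary part of $B_i[q^2]$. Ordinary ppavs with this structure are parametrized by an Igusa variety $I_i$. It is irreducible, because the moduli space with symplectic level structure is irreducible and the $p$-adic monodromy of its ordinary locus is the full general linear group \cite[IV.5.10 and V.7.1]{FC}.

Over the perfection of $I_1\times I_2$ the connected-\'etale sequences split. So $H$ is a finite flat subgroup scheme of the universal product, and the quotient defines a morphism from this irreducible scheme to $\cA_n$. Its image is the set in question.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonsimple} (2)]
Fix a level that is at least $3$ and prime to $p$. Let $\cN$ be the $W$-scheme that parametrizes ppavs of dimension $n$ with level structure, together with an abelian subscheme $X$ of dimension $u$ such that $K(X)$ has order $(d_1\cdots d_u)^2$. It is locally closed in a relative Hilbert scheme, and so it is of finite type.

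The orders in \eqref{type} are upper semicontinuous on $\cN$. Hence the locus $\cN^D$ where the type is $D$ is locally closed, and the image $\cA^D_{u,n-u}$ of its closed fiber is constructible. In characteristic zero the type is locally constant. The generic fiber of $\cN$ has pure dimension $e$, since over $\C$ each of its components is uniformized by the product of the Siegel spaces of degrees $u$ and $n-u$.

Let $x\in\cN^D(k)$. By part (1), $x$ lies in the closure $Z$ of an irreducible component of the generic fiber of $\cN$ on which the type is $D$. Since $Z$ is integral and flat over $W$, its closed fiber has pure dimension $e$. Let $\xi$ be the generic point of a component of $Z_k$ that contains $x$.

The generic point of $Z$ specializes to $\xi$, and $\xi$ specializes to $x$. Both ends have type $D$, so $\xi$ has type $D$ by semicontinuity. The residue field of $\xi$ has transcendence degree $e$ over $k$, so $\xi$ is ordinary by Proposition~\ref{nonordinary}.

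Thus the ordinary points are dense in $\cA^D_{u,n-u}$, which is irreducible by Lemma~\ref{ordinary}. The image of $\xi$ in $\cA_n$ also has transcendence degree $e$, by Chow's theorem, and $\dim(I_1\times I_2)=e$. So the dimension is $e$.
\end{proof}

\section{Homomorphisms}

The positive part of Theorem~\ref{hom} follows the strategy of Norman and Oort \cite{NO}: we show that the deformation space is too large to lie in characteristic $p$. The negative part uses the fact that isogeny classes in characteristic $p$ move in families, which is also the source of the examples in \cite{Oo92}. Both parts are governed by the number
\begin{align*}
\Delta(a,r,b)&:=\binom{a+r}2+\binom{r+b}2-\binom{a+1}2-\binom{r+1}2-\binom{b+1}2\\
&\phantom{:}=(a+b)(r-1)+\frac{r(r-3)}2.
\end{align*}
The triples listed in Theorem~\ref{hom} are exactly those with $\Delta\leq0$. Note that this list is closed under decreasing the entries.

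\begin{lemma}\label{obstruction}
Let $A_1,\ldots,A_j$ be abelian varieties over $k$ that lift to a common local domain of characteristic zero. Suppose that there are abelian varieties $C_1,\ldots,C_l$, of dimensions $n_1,\ldots,n_l$, such that the geometric generic fiber of each lift is isogenous to a product of some of the $C_i$. Then $A_1,\ldots,A_j$ are defined over a field of transcendence degree at most $\sum\binom{n_i+1}2$ over $\F_p$.
\end{lemma}
\begin{proof}
We may replace the base by a normal domain of finite type over $\Z$ with a map to $k$. The lifts are then projective. Choose polarizations on them, and consider the induced map to a product of coarse moduli schemes over $\Z$.

In characteristic zero, isogenies do not change algebraically closed fields of definition. So the generic point maps to a point of transcendence degree at most $\sum\binom{n_i+1}2$ over $\Q$. The closure of that point is flat over $\Z$, and hence the dimension of its fiber at $p$ satisfies the same bound. This fiber contains the moduli point of $(A_1,\ldots,A_j)$.
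\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom}]
Put $e:=\binom{a+1}2+\binom{r+1}2+\binom{b+1}2$.

Suppose first that $\Delta(a,r,b)\leq0$, and let $\phi:A\to B$ be a homomorphism with the given dimensions. Let $A_0=(\ker\phi)^0_{\mathrm{red}}$ and $B_1=\phi(A)$. Choose complements $A_1\leq A$ of $A_0$ and $B_0\leq B$ of $B_1$, and choose polarizations on $A_0$, $B_1$ and $B_0$. We deform the six abelian varieties, the three polarizations and the three isogenies
$$A_0\times A_1\to A,\qquad B_1\times B_0\to B,\qquad A/A_0\to B_1.$$
The map $A_0\to A$ remains a closed immersion under deformation, so the last arrow makes sense. A lift of these data gives a lift of $\phi$.

The deformation space of an abelian variety of dimension $g$ is formally smooth of relative dimension $g^2$ over $W$, and a polarization imposes at most $\binom g2$ equations \cite[Theorems 2.2.1 and 2.3.3]{Oo71}. An isogeny in dimension $g$ imposes at most $g^2$ equations. Indeed, by Grothendieck--Messing theory \cite{Mes}, the obstruction to lifting it across a small extension is a map from the Hodge filtration of the source to the Lie algebra of the target. The deformation ring $\mathcal{R}$ of our data therefore satisfies
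\begin{align*}
\dim\mathcal{R}\geq{}&1+\bigl(a^2+2r^2+b^2+(a+r)^2+(r+b)^2\bigr)\\
&-\bigl((a+r)^2+(r+b)^2+r^2\bigr)-\binom a2-\binom r2-\binom b2\\
={}&1+e.
\end{align*}

The isogenies induce polarizations on $A_1$, $A$ and $B$ that extend to every deformation. After adding level structures, $\mathcal{R}$ is thus a completed local ring of a fine moduli scheme $\mathcal{T}$ of such data, which is locally of finite type over $W$.

Consider a geometric point of $\mathcal{T}_k$, and keep the same letters for its data. Apply Lemma~\ref{parameters} (1) to $A_0$, $B_1$ and $B_0$. Then apply Lemma~\ref{parameters} (3) to $A$, which is isogenous to $A_0\times B_1$, and to $B$, which is isogenous to $B_1\times B_0$. The point is defined over a field whose transcendence degree over $k$ is at most
$$e+\int\Delta(m_{A_0},m_{B_1},m_{B_0}).$$
This is at most $e$, because $m_{A_0}\leq a$, $m_{B_1}\leq r$ and $m_{B_0}\leq b$. Hence $\dim\mathcal{R}/p\mathcal{R}\leq e<\dim\mathcal{R}$, and $p$ is not nilpotent in $\mathcal{R}$. A maximal ideal of $\mathcal{R}[1/p]$ gives a local homomorphism from $\mathcal{R}$ to a discrete valuation ring finite over $W$. This is the desired lift.

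Now suppose that $\Delta(a,r,b)>0$. Let $C$ be a supersingular elliptic curve over $\overline{\F}_p$. By (D3), the product of the reduced Rapoport--Zink spaces of $C^{a+r}$ and $C^{r+b}$ has dimension $e+\Delta(a,r,b)$. If $k$ has at least this transcendence degree, choose a $k$-point over the generic point of a component of maximal dimension. It gives abelian varieties $A$ and $B$ with quasi-isogenies to $C^{a+r}$ and $C^{r+b}$.

These quasi-isogenies are defined over any field of definition of $A$ and $B$. Every such field therefore has transcendence degree greater than $e$. Let $\phi$ be a composition
$$A\to C^{a+r}\to C^r\to C^{r+b}\to B$$
of an isogeny, a projection, an inclusion and an isogeny. The dimensions of the kernel, image and cokernel can be read off from the $\ell$-adic Tate modules, so they would be the same on the generic fiber of a lift. By Poincar\'e reducibility and Lemma~\ref{obstruction}, there is no lift.
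\end{proof}

\begin{example}\label{sharp}
The same construction shows that the hypotheses of Theorem~\ref{main} on the polarization and on the dimension of $\Q[f]$ are needed.

By (D3), there is a supersingular abelian fivefold whose fields of definition have transcendence degree at least $10$. It contains an abelian surface $X$, and $10>3+6$. By Lemma~\ref{obstruction}, the norm endomorphism of $X$ with respect to any polarization does not lift.

By (D2), there is a supersingular ppav of dimension $8$ whose fields of definition have transcendence degree at least $16$. It has mutually orthogonal abelian subvarieties $X_1,X_2,X_3$ of dimensions $3,3,2$, and $16>6+6+3$. So the symmetric endomorphism $f=N_{X_1}-N_{X_2}$, for which $\Q[f]\simeq\Q^3$, does not lift. In particular Corollary~\ref{numerical} fails for three roots.

In both examples, the triple formed by the variety, its polarization and the endomorphism is a point of a moduli stack that is locally of finite type over $\Z$. This point lies outside the closure of the characteristic zero fiber. The complement of that closure is open, so there are non-liftable triples of both kinds over $\overline{\F}_p$. \qed
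\end{example}

The last argument does not apply to Theorem~\ref{hom}, where no polarization is fixed in advance. We do not know whether every isogeny over $\overline{\F}_p$ lifts.

\end{document}
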